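\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\Qp}{\mathbb{Q}_p}
\newcommand{\Ga}{\Gamma}
\newcommand{\La}{\Lambda}
\newcommand{\Si}{\Sigma}
\newcommand{\Sss}{\Sigma^{ss}}
\newcommand{\s}{\vec{s}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareFontFamily{U}{wncy}{}
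\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{mcy}{U}{wncy}{m}{n}
\DeclareMathSymbol{\sha}{\mathord}{mcy}{"58}

\begin{document}
\title{On the torsion conjecture for Selmer groups and mixed signed Selmer groups in families of quadratic twists}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\footnotesize\noindent
Let $A$ be an abelian variety over an arbitrary number field, $p$ an odd prime, and $F_\infty$ a $\Zp^d$-extension over which $A[2]$ is absolutely irreducible. We prove that almost every quadratic twist of $A$ gains no rank in a suitable high cyclic layer of $F_\infty$. Assuming the finiteness of $p$-primary Tate--Shafarevich groups, we deduce that $100\%$ of the twists satisfy Mazur's cotorsion conjecture and its extension to arbitrary reduction. We obtain the same conclusion for the signed Selmer groups of an elliptic curve, with constant signs in general and with all signs when $d$ is large enough.
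\end{abstract}

\section{Introduction}

Fix an odd prime $p$, a number field $F$ and an abelian variety $A$ over $F$. When $A$ has good ordinary reduction above $p$, Mazur \cite{Maz} conjectured that its $p$-primary Selmer group over the cyclotomic $\Zp$-extension $F^\cyc$ is cotorsion over the Iwasawa algebra. This is what gives the main conjecture a nonzero characteristic ideal to describe, and it implies that $A(F^\cyc)$ is finitely generated. For arbitrary reduction the corank is expected to be an explicit sum of local terms (see \cite{Sch} and \cite[Conjecture 1.7]{G99}).

At supersingular primes of an elliptic curve, Kobayashi \cite{Kob} introduced plus and minus Selmer groups, which should again be cotorsion. Kim \cite{Kim14} and Kitajima--Otsuki \cite{KO} extended the construction to other towers and base fields. Ahmed and Lim \cite{AL} proved an algebraic functional equation for the resulting mixed signed Selmer groups over a $\Zp^d$-extension. Like much of the subject, their theorem takes cotorsionness as a hypothesis.

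For elliptic curves over $\Q$ and abelian $F$, Mazur's conjecture follows from the work of Kato \cite{Ka} and Rohrlich \cite{Ro}. Over a general number field the standard tool is the control theorem, which applies when the Selmer group over $F$ is finite. In a family of quadratic twists this misses every twist of odd rank, and there are families in which all root numbers are $-1$ \cite{DD}. The usual approach in positive rank requires the nondegeneracy of $p$-adic heights, an open problem in transcendence theory.

The aim of this paper is to prove these conjectures for $100\%$ of the quadratic twists of $A$, over every number field and for every odd $p$, when $A[2]$ is absolutely irreducible over the tower (Theorems \ref{main} and \ref{signed}). No modularity, rank or $\mu$-invariant hypothesis is made. We do assume that the $p$-primary Tate--Shafarevich groups of the twists over the finite layers are finite. A proof of the finiteness of Tate--Shafarevich groups has recently been announced by OpenAI (see the introduction of \cite{Ge}). We have not checked that proof, and so keep its conclusion as an explicit hypothesis. The descent theorem on which everything rests (Theorem \ref{descent}) is unconditional.

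The idea is to study the $p$-adic question by a $2$-descent. It is enough to find one character $\chi$ of the tower which does not occur in the Mordell--Weil group. If $\chi$ has order $p^n$, then its reduction modulo $2$ generates a field with about $2^{cp^n}$ elements, and a random square matrix over such a field is almost never singular. We let $n$ grow with the size of the twist. Describing $2$-Selmer groups of twists by matrices of symbols goes back at least to Heath-Brown and Monsky \cite{HB}. We use the cohomological language of \cite{MR,KMR}, and our arrays of primes are in the spirit of Smith's grids \cite{Sm}. The main difficulty is that our matrix may be Hermitian, and its diagonal consists of spin symbols in the sense of \cite{FIMR}, whose distribution is unknown. We show that no behaviour of the diagonal can make the matrix singular with positive probability.

The method says nothing about an individual twist. It also does not reach mixed signs over $F^\cyc$ itself, where no ramified character is compatible with them. Both problems remain open.

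In Section \ref{local} we compare local conditions at a character of finite order. The results are stated in Section \ref{statements} and proved in Section \ref{proof}.

\section{Abelian varieties over local fields}\label{local}

Let $Y$ be a cofinitely generated $\Zp$-module with an action of a cyclic $p$-group. Put $V_pY=\Hom(\Qp/\Zp,Y)\otimes\Qp$, and let $m(Y)$ be the multiplicity of a faithful character in $V_pY\otimes\overline{\Q}_p$. All faithful characters are conjugate over $\Qp$, so the choice does not matter.

Let $A$ be an abelian variety of dimension $g$ over a finite extension $K$ of $\Qp$. Let $K_\infty/K$ be Galois with group $\Zp^r$, $r\geq0$, and let $K'/K$ be a finite cyclic subextension. For a Galois stable subgroup $\mathcal C\subseteq H^1(K_\infty,A[p^\infty])$, let $Y$ be its inverse image in $H^1(K',A[p^\infty])$. The \emph{defect} of $\mathcal C$ at $K'$ is $m(\overline Y)$, where $\overline Y$ is the image of $Y$ in $H^1(K',A)$.

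Let $A^+\subseteq A[p^\infty]$ be the torsion of the formal group of $A$ over a field of semistable reduction. Write $h$ for its corank and put $A^-=A[p^\infty]/A^+$. The next lemma is a form of the usual control argument (cf.\ \cite{G03}).

\begin{lemma}\label{ord}
Let $\mathcal C=A(K_\infty)\otimes\Qp/\Zp$.
\begin{enumerate}
\item[(a)] If $A$ has potentially good ordinary reduction, the defect is zero.
\item[(b)] If $K_\infty=K^\cyc$ and $\varphi([K':K])>2g$, the defect is at most $(h-g)[K:\Qp]$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $K_\infty/K$ is unramified, then $\overline Y$ lies in the unramified cohomology of $A$, which is finite. Otherwise $K_\infty$ is deeply ramified, and by Coates--Greenberg \cite{CG} the group $\mathcal C$ is the image of $H^1(K_\infty,A^+)$. Hence
\[ m(Y)\leq m\big(H^1(K',A^+)\big)+m\big(H^1(K_\infty/K',A^-(K_\infty))\big).\]
We claim that $m$ vanishes on the last group, and on $H^0(K',A^+)$ and $H^2(K',A^+)$. In case (b), all three have corank at most $2g$, which is too small to contain a faithful character. In case (a), the Weil bounds show that $V_pA^+$, $V_pA^-$ and $(V_pA^+)^*(1)$ have no invariants over $K'$. As $\Gal(K_\infty/K')$ is abelian, the three groups are finite.

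The local Euler characteristic formula now gives $m(Y)\leq h[K:\Qp]$. The kernel of $Y\to\overline Y$ is $A(K')\otimes\Qp/\Zp$, for which $m=g[K:\Qp]$. Finally $h=g$ in case (a).
\end{proof}

Now let $K/\Qp$ be unramified, and let $E/\Qp$ be an elliptic curve with good reduction and $a_p=0$. Write $K_{i,j}$ for the compositum of the unramified extension of $K$ of degree $p^i$ and the $j$th layer of $K^\cyc$. Define $\widehat E^+(K_{i,j})$, resp.\ $\widehat E^-(K_{i,j})$, to be the group of points of the formal group whose trace to $K_{i,l+1}$ is defined over $K_{i,l}$ for every even, resp.\ odd, $l$ with $0\leq l<j$. Over infinite extensions we take unions. Let $\mathbb H_j^\pm\subseteq H^1(K_{j,j},E[p^\infty])$ be the inverse image of $\widehat E^\pm(K_{\infty,\infty})\otimes\Qp/\Zp$. When the sign is $+$, assume that $4\nmid[K:\Qp]$.

\begin{proposition}[Kim]\label{Kim}
For all $j$ and $a$, the group $\mathbb H^\pm_j[p^a]$ is its own annihilator under the Tate pairing on $H^1(K_{j,j},E[p^a])$.
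\end{proposition}

\begin{proof}
This is \cite[Proposition 3.15]{Kim07} and \cite[Theorem 2.9]{Kim14}, in the form given in \cite[Proposition 2.3]{AL}.
\end{proof}

Suppose that $K^\cyc\subseteq K_\infty\subseteq K_{\infty,\infty}$, and let $p^l$ be the ramification index of $K'/K$. Call $K'$ \emph{compatible} with $+$ if $l$ is even, and compatible with $-$ if $l$ is odd or zero.

\begin{lemma}\label{ss}
If $K'$ is compatible with the sign $\pm$, then $\widehat E^\pm(K_\infty)\otimes\Qp/\Zp$ has defect zero at $K'$.
\end{lemma}

\begin{proof}
Choose $j$ with $K'\subseteq K_{j,j}$, and a faithful character $\psi$ of $\Gal(K'/K)$. Inside $H^1(K_{j,j},V_pE)\otimes\overline\Q_p$, let $U$, $P$ and $P^\pm$ be the spans of $V_p\mathbb H_j^\pm$, $\widehat E(K_{j,j})$ and $\widehat E^\pm(K_{j,j})$. The trace condition with index $l$ removes from $P$ exactly the characters of order $p^{l+1}$ on inertia. By compatibility, $P^\pm$ therefore contains the components $P_\psi$ and $P_{\psi^{-1}}$. The space $U$ contains $P^\pm$ and is isotropic by Proposition \ref{Kim}. Thus $U_\psi$ is orthogonal to $P_{\psi^{-1}}$, and Tate duality gives $U_\psi\subseteq P_\psi$. Restriction embeds $V_pY$ in $U$, and the lemma follows.
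\end{proof}

\section{Selmer groups of quadratic twists}\label{statements}

Let $A/F$ have dimension $g$, and let $F_\infty/F$ be a $\Zp^d$-extension with $d\geq 1$. Put $\Ga=\Gal(F_\infty/F)$ and $\La=\Zp[[\Ga]]$. Denote by $X(A/F_\infty)$ the Pontryagin dual of the $p$-primary Selmer group. With $h_v$ the invariant $h$ of $A/F_v$, put
\[ r(A/F)=\sum_{v\mid p}(h_v-g)[F_v:\Qp].\]
This number is unchanged by quadratic twisting, and it vanishes for ordinary or multiplicative reduction.

For an elliptic curve $E/F$, let $\Sss$ be the set of supersingular primes above $p$. We use the following local form of the hypotheses of \cite{AL}.
\begin{itemize}
\item[\textbf{(S1)}] $E$ has good reduction above $p$, and $\Sss\neq\emptyset$.
\item[\textbf{(S2)}] For $v\in\Sss$, the field $F_v$ is unramified over $\Qp$, and $E/F_v$ is the base change of a curve over $\Qp$ with good reduction and $a_p=0$.
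\item[\textbf{(S3)}] $F^\cyc\subseteq F_\infty$, and $F_\infty/F^\cyc$ is unramified above $\Sss$.
\item[\textbf{(S4)}] The signs $\s=(s_v)\in\{+,-\}^{\Sss}$ satisfy $4\nmid[F_v:\Qp]$ when $s_v=+$.
\end{itemize}
The signed Selmer group is obtained by replacing the Kummer condition at each prime $w$ above $v\in\Sss$ with $\widehat E^{s_v}(F_{\infty,w})\otimes\Qp/\Zp$. Its dual is written $X^{\s}(E/F_\infty)$.

\begin{conjecture}\label{conj}\leavevmode
\begin{enumerate}
\item[(a)] If $A$ has potentially good ordinary reduction above $p$, then $X(A/F_\infty)$ is $\La$-torsion.
\item[(b)] If $F_\infty=F^\cyc$, then $\rank_\La X(A/F_\infty)=r(A/F)$.
\item[(c)] Under \textup{(S1)--(S4)}, the module $X^{\s}(E/F_\infty)$ is $\La$-torsion.
\end{enumerate}
\end{conjecture}

Part (c) is \cite[Conjecture 3.2]{AL}.

For $D\in F^\times/F^{\times2}$, let $A^D$ be the quadratic twist. The \emph{height} of $D$ is the norm of the discriminant of $F(\sqrt D)/F$. The number of classes of height at most $X$ is asymptotic to a positive multiple of $X$ \cite{DW}. A statement holds for \emph{almost all} $D$ if the number of exceptions of height at most $X$ is $O(X/\log\log\log X)$. Consider two further hypotheses.
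\begin{itemize}
\item[\textbf{(Irr)}] $A[2]$ is absolutely irreducible as a representation of $\Gal(\overline F/F_\infty)$.
\item[\textbf{(Fin)}] $\sha(A^D/L)[p^\infty]$ is finite for all $D$ and all finite $L/F$ inside $F_\infty$.
\end{itemize}
Since $p$ is odd, (Irr) holds for every $F_\infty$ if $A$ is an elliptic curve whose $2$-division field has group $S_3$.

\begin{theorem}\label{main}
Assume \textup{(Irr)} and \textup{(Fin)}. Then parts \textup{(a)} and \textup{(b)} of Conjecture \ref{conj} hold for $A^D$ for almost all $D$.
\end{theorem}

\begin{theorem}\label{signed}
Assume \textup{(S1)--(S4)}, \textup{(Irr)} and \textup{(Fin)} for $E$, and one of the following.
\begin{enumerate}
\item[(i)] All the signs $s_v$ are equal.
\item[(ii)] $|\Sss|<2d$ and $|\Sss|\leq p$.
\item[(iii)] $F$ is a CM field in which $p$ splits completely, and $F_\infty$ is the compositum of all its $\Zp$-extensions.
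\end{enumerate}
Then $X^{\s}(E^D/F_\infty)$ is $\La$-torsion for almost all $D$ such that $E^D$ satisfies \textup{(S1)} and \textup{(S2)}.
\end{theorem}

The last condition holds for a positive proportion of $D$, for instance those which are squares above $p$. Case (ii) covers all signs over the compositum of the $\Zp$-extensions of any totally imaginary field in which $p\geq[F:\Q]$ splits completely, since then $d>[F:\Q]/2$.

\begin{corollary}
Assume \textup{(Irr)} and \textup{(Fin)}.
\begin{enumerate}
\item[(a)] Let $F_\infty=F^\cyc$. If $r(A/F)=0$, then $A^D(F^\cyc)$ is finitely generated for almost all $D$. The same holds for almost all twists satisfying \textup{(S1)} and \textup{(S2)} of an elliptic curve for which \textup{(S1)--(S4)} hold with both constant signs.
\item[(b)] In Theorem \ref{signed}, suppose that $F_v=\Qp$ for all $v\in\Sss$. For almost all the twists considered there, $X^{\s}(E^D/F_\infty)$ is pseudo-isomorphic to $X^{\s}(E^D/F_\infty)^\iota$, where $\iota$ inverts the action of $\Ga$.
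\end{enumerate}
\end{corollary}

\begin{proof}
For (a), cotorsionness bounds the ranks in the layers. In the signed case, note that the new part of the Mordell--Weil group of an even, resp.\ odd, layer lies in the plus, resp.\ minus, Selmer group. The torsion subgroup over $F^\cyc$ is finite \cite{Ri}, and finite generation follows as in \cite{Maz}. For (b), apply \cite[Theorem 3.3]{AL}, which gives this pseudo-isomorphism whenever the module is torsion.
\end{proof}

Both theorems come from the next result, which does not assume (Fin).

\begin{theorem}\label{descent}
Assume \textup{(Irr)}. Let $L/F$ be a cyclic subextension of $F_\infty$ of degree $p^n>1$, and let $L^-$ be its subfield of degree $p^{n-1}$ over $F$. Suppose that
\begin{equation}\label{range}
n^3p^n\leq\log\log X\leq(n+2)^3p^{n+2}.
\end{equation}
Then $\rank A^D(L)=\rank A^D(L^-)$ for all but $O(X/n)$ classes $D$ of height at most $X$. The implied constant depends only on $A$, $F$ and $p$.
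\end{theorem}

\section{Proof of the main theorems}\label{proof}

\subsection{First reduction}

We begin by deducing Theorems \ref{main} and \ref{signed} from Theorem \ref{descent}. Mixed signs require a lemma of linear algebra.

\begin{lemma}\label{even}
Let $J$ be a finite set with $|J|\leq p$, and let $C\subseteq\Qp^J$ be a subspace with $\dim C>|J|/2$. Then $C$ contains a nonzero vector whose nonzero coordinates all have even valuation.
\end{lemma}

\begin{proof}
Replace $J$ by a minimal subset $J'$ with $\dim(C\cap\Qp^{J'})>|J'|/2$, and $C$ by this intersection. For every nonempty $I\subseteq J$, the projection of $C$ to $\Qp^I$ then has dimension $\rho(I)\geq(|I|+1)/2$.

For $a\in\Z_{\geq0}^J$, put $C_a=\{x\in C:\ord_p x_v\geq a_v\text{ for all }v\}$. Start at $a=0$. As long as $C_a=C_{a+e_v}$ for some standard basis vector $e_v$, replace $a$ by $a+2e_v$. After $j$ steps we have $\sum a_v=2j$, and $C_0/C_a$ has length at most $j$. On the other hand, choose a basis $B\subseteq J$ of coordinate functions on $C$ greedily, in decreasing order of $a_v$. Projection to $\Qp^B$ shows that this length is at least
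\[\sum_{v\in B}a_v-O(1)=\sum_{i\geq1}\rho(\{v:a_v\geq i\})-O(1)\geq j+\tfrac12\max_v a_v-O(1).\]
So the process stops. The $C_{a+e_v}/pC_a$ are then at most $p$ proper subspaces of $C_a/pC_a$, and cannot cover it. Hence some $x\in C$ has $\ord_px_v=a_v$ for all $v$.
\end{proof}

\begin{lemma}\label{layers}
In each case of Theorem \ref{signed}, for all large $n$ of a suitable parity there is a cyclic subextension $L/F$ of $F_\infty$ of degree $p^n$ whose completion above each $v\in\Sss$ is compatible with $s_v$.
\end{lemma}

\begin{proof}
By (S2) and (S3), the inertia subgroup of $\Ga$ at $v\in\Sss$ maps isomorphically onto $\Gal(F^\cyc/F)$. Let $\gamma_v$ be its element above a fixed generator. Put $\epsilon_v=0$ if $s_v=+$, and $\epsilon_v=1$ otherwise. It suffices to find a nonzero $\lambda\in\Hom(\Ga,\Qp)$ such that each $\lambda(\gamma_v)$ is zero or has valuation congruent to $\epsilon_v$ modulo $2$. Indeed, if $\lambda(\Ga)=p^c\Zp$, then for large $n$ the $n$th layer of the $\Zp$-extension cut out by $\lambda$ has ramification index $1$ or $p^{n+c-\ord_p\lambda(\gamma_v)}$ at $v$. We take $n\equiv c\pmod 2$.

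In case (i), use a multiple of the cyclotomic homomorphism. In case (ii), consider the map $\lambda\mapsto(p^{\epsilon_v}\lambda(\gamma_v))_v$. Take $\lambda$ in its kernel if that is nonzero, and otherwise apply Lemma \ref{even} to its image.

In case (iii), $\gamma_v$ is defined for every $v\mid p$. Put $\epsilon_v=0$ at the ordinary primes. Since $u/\bar u$ is a root of unity for every unit $u$, class field theory realizes as $(\lambda(\gamma_v))_v$ any vector with $x_v+x_{\bar v}=1$ for all $v$. On a conjugate pair, take $(x_v,x_{\bar v})=(1,0)$ if $\epsilon_v=0$, and $(1/p,1-1/p)$ if $\epsilon_v=\epsilon_{\bar v}=1$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{signed}, given Theorem \ref{descent}]
Given a large $X$, choose $n$ of the required parity satisfying \eqref{range}, so that $n\asymp\log\log\log X$. Choose a cyclic layer $L$ of degree $p^n$, using Lemma \ref{layers} in the signed case. By Theorem \ref{descent} and (Fin), we have $m(\Sel(A^D/L))=0$ for all but $O(X/n)$ classes $D$ of height at most $X$.

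Let $\mathcal S$ be the ordinary or signed Selmer group of such a twist over $F_\infty$, and put $\Ga_L=\Gal(F_\infty/L)$. The rank of a finitely generated $\La$-module is at most the dimension of any of its fibres, so $\rank_\La\mathcal S^\vee\leq m(\mathcal S^{\Ga_L})$. The groups $H^i(\Ga_L,A^D(F_\infty)[p^\infty])$ are finite, because $\Ga_L$ is abelian and the invariants are finite. The groups $H^1(L_w,A^D[p^\infty])$ are finite for $w\nmid p$. Inflation and restriction therefore give
\[\rank_\La\mathcal S^\vee\leq m(\Sel(A^D/L))+\sum_{v\mid p}\delta_v,\]
where $\delta_v$ is the defect of the local condition at a completion of $L$ above $v$. By Lemmas \ref{ord}(a) and \ref{ss}, the right side is zero in the situations of Conjecture \ref{conj}(a) and Theorem \ref{signed}.

If $F_\infty=F^\cyc$, the right side is at most $r(A/F)$ by Lemma \ref{ord}(b). The reverse inequality always holds. Indeed, the global $H^1$ has $\La$-corank at least $g[F:\Q]$. The local quotients above $v\mid p$ embed in the cohomology of $A^-$, which has $\La$-corank $(2g-h_v)[F_v:\Qp]$, and the other local terms are cotorsion (cf.\ \cite{G99}).
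\end{proof}

\subsection{The descent module}

We turn to Theorem \ref{descent}, and may assume that $n$ is large. From now on all constants depend only on $A$, $F$ and $p$. Write $\N v$ for the norm of a prime, and $\Delta_K$ for the absolute discriminant of a number field $K$. Fix a finite set $S$ of places of $F$ containing those above $2p\infty$, the bad primes of $A$, and a prime in each ideal class.

Let $k=\F_2(\mu_{p^n})$. Its degree is the order of $2$ modulo $p^n$, so $[k:\F_2]\asymp p^n$. Choose a faithful character $\chi:\Gal(L/F)\to k^\times$, and put
\[T=A[2]\otimes k(\chi),\quad T^*=\Hom_k(T,k),\quad M=L(A[2]),\quad G=\Gal(M/F).\]
The characters of $\Gal(L/F)$ are unramified outside $p$ and have conductors of norm $p^{O(n)}$. Hence $[M:\Q]\asymp p^n$ and $\log\Delta_M\ll np^n$.

\begin{lemma}\label{galois}
Let $\cU\subseteq H^1(F,T)$ and $\cU^*\subseteq H^1(F,T^*)$ be finite dimensional $k$-subspaces.
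\begin{enumerate}
\item[(a)] Evaluation of cocycles maps $G_M$ onto $\Hom_k(\cU,T)$, and likewise for $T^*$.
\item[(b)] The image of $G_M$ in $\Hom_k(\cU,T)\oplus\Hom_k(\cU^*,T^*)$ spans this space over $k$. It is a vector space over a subfield $k^+$ with $[k^+:\F_2]\gg p^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
By (Irr) and Burnside's theorem, the image of $\F_2[G]$ in $\End_k(T)$ contains $\End(A[2])$. It then contains the values of $\chi$, and so equals $\End_k(T)$. The subgroup $G_0=\Gal(M/F(A[2]))$ has odd order $\gg p^n$ and acts faithfully by scalars. Thus $H^1(G,T)=0$, and restriction to $G_M$ is injective. The image in (a) is an $\End_k(T)$-submodule, hence of the form $\Hom_k(\cU/\cU_0,T)$, and injectivity gives $\cU_0=0$. The same argument applies to $T^*$.

If the simple $\F_2[G]$-modules $T$ and $T^*$ are not isomorphic, the image in (b) is everything. Suppose that $\theta:T^*\to T$ is an isomorphism. Both modules have endomorphism ring $k$, so $\theta$ is semilinear for an automorphism $\tau$ of $k$. This $\tau$ inverts $\chi(G_0)$, so it restricts to a nontrivial involution of $\F_2(\chi(G_0))$. Let $k^+$ be the fixed field of this involution. By (a) applied to $\cU+\theta\cU^*$, the image in (b) is stable under $(x,x^*)\mapsto(ax,\tau^{-1}(a)x^*)$ for $a\in k$. It is therefore a $k^+$-space. As $\tau\neq1$, its $k$-span contains its projections to the two summands, and these are surjective by (a).
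\end{proof}

Since $[L:F]$ is odd, tensoring with $k(\chi)$ and taking $\Gal(L/F)$-invariants is exact. Applying this to the Kummer images of $\bigoplus_{w\mid v}A^D(L_w)/2$ gives subspaces $\cL_v\subseteq H^1(F_v,T)$. Each depends only on the class of $D$ in $F_v^\times/F_v^{\times2}$. Let $\Sel_D(T)$ be the Selmer group they define. Characters of odd order lift uniquely from $k$ to $W(k)$, so
\begin{equation}\label{vanish}
\Sel_D(T)=0\quad\Longrightarrow\quad\rank A^D(L)=\rank A^D(L^-).
\end{equation}

For each $v\notin S$, fix a place of $\overline F$ above $v$ and a Frobenius element $\Fr_v$. Its image $\phi\in G$ is the \emph{type} of $v$. Evaluation at $\Fr_v$ and at a generator of tame inertia gives an exact sequence
\[0\longrightarrow T_\phi=H^1_{ur}(F_v,T)\longrightarrow H^1(F_v,T)\stackrel{\partial_v}{\longrightarrow}T^\phi\longrightarrow0,\]
where $T_\phi$ and $T^\phi$ are the coinvariants and invariants. The Tate pairing of a class $c$ with an unramified class $c^*$ is $\langle\partial_vc,c^*(\Fr_v)\rangle$.

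If $\ord_vD$ is even, then $\cL_v=H^1_{ur}$. If it is odd, then $\cL_v$ is a complement to $H^1_{ur}$ (cf.\ \cite[Lemma 2.11]{MR}). Indeed, inertia then acts by $-1$ on $A^D[2^\infty]$. So $A^D(L_w)/2$ is represented by $A(L_w)[2]$, and the Kummer class of a point $x$ of order two has residue $x$.

Call $v\notin S$ \emph{relevant} if $T^\phi\neq0$. At the other primes outside $S$ we have $H^1(F_v,T)=0$. A \emph{marked prime} is a relevant prime $v$ together with one of the two classes of odd valuation in $F_v^\times/F_v^{\times2}$. A choice of square classes at the places of $S$, together with a finite set of marked primes with distinct underlying primes, defines a Selmer group in $H^1(F,T)$. This makes sense whether or not the data come from a global $D$.

\begin{lemma}\label{base}
Such a Selmer group has the same dimension as its dual Selmer group in $H^1(F,T^*)$. If there are $b$ marked primes, this dimension is $O(n+b)$.
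\end{lemma}

\begin{proof}
The difference $\dim_k\cL_v-\dim_kH^0(F_v,T)$ equals $g[F_v:\Q_2]$ for $v\mid2$, by the logarithm and the normal basis theorem. It equals $-g[F_v:\mathbb R]$ for $v\mid\infty$, and $0$ otherwise. These numbers add up to zero, and $T$ and $T^*$ have no global invariants. The first claim follows from the Greenberg--Wiles formula \cite[Theorem 8.7.9]{NSW}.

By Kummer theory, the maximal elementary abelian $2$-extension of $M$ unramified outside $S$ has rank $\ll[M:\Q]+\log|\mathrm{Cl}(M)|\ll np^n$. By Lemma \ref{galois}(a), the classes in $H^1(F,T)$ unramified outside $S$ form a space of dimension $\ll np^n/[k:\F_2]\ll n$. Each marked prime adds at most $2g$.
\end{proof}

\subsection{A Poisson model}

We use two results on primes.
\begin{itemize}
\item[\textbf{(BT)}] (Thorner--Zaman \cite[Theorem 1.1]{TZ}.) Let $K'/K$ be an abelian extension of number fields, let $Q$ be the largest norm of the conductor of one of its characters, and put $\nu=[K:\Q]$. For $x\geq(2\Delta_KQ\nu^\nu)^{c}$, the number of primes of $K$ of norm at most $x$ with a given Frobenius is $O\big(x/([K':K]\log x)\big)$. Both constants are absolute.
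\item[\textbf{(Ch)}] (Lagarias--Odlyzko \cite{LO}, with Stark's bound \cite{St} for the exceptional zero.) There is a constant $c_0$ such that, for $\log\log x\geq c_0np^n$, at least $x/(2[M:F]\log x)$ primes of $F$ of norm at most $x$ split completely in $M$.
\end{itemize}
Define $y$ and $z$ by
\[\log\log y=c_0np^n,\qquad z=X^{1/n^5},\]
enlarging $c_0$ so that $\log y\geq\Delta_M$.

If $v$ is relevant of type $\phi$, then $\chi(\phi)^{-1}$ is an eigenvalue of an element of $\mathrm{GL}_{2g}(\F_2)$. There are therefore $O(1)$ relevant types. In the sums below, $v$ runs over relevant primes. By (BT) for $L/F$, there is a constant $c$ such that
\begin{equation}\label{mertens}
\sum_{x\leq\N v\leq x'}\frac1{\N v}\ll p^{-n}\Big(1+\log\frac{\log x'}{\log x}\Big)\qquad(p^{cn}\leq x\leq x').
\end{equation}
Combining this with Mertens' estimate below $p^{cn}$, with (Ch) and with \eqref{range}, we get
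\begin{equation}\label{mass}
\lambda_0:=\sum_{\N v\leq y}\frac1{\N v}\ll n,\qquad\lambda_1:=\sum_{y<\N v\leq z}\frac1{\N v}\asymp n^3.
\end{equation}

Consider the Poisson process on the marked primes of norm at most $z$ with intensity $1/(2\N v)$. Call a configuration \emph{bad} if its underlying primes are distinct and its Selmer group is nonzero for some choice of square classes at $S$. Let $\pi$ be the probability of a bad configuration.

\begin{lemma}\label{model}
The number of $D$ of height at most $X$ with $\Sel_D(T)\neq0$ is $O\big((\pi+1/n)X\big)$.
\end{lemma}

\begin{proof}
Fix an integral basis of $F$. By the choice of $S$ and the unit theorem, each such $D$ has an integral representative $\alpha$ with $\ord_v\alpha\leq1$ for $v\notin S$ and with coordinates at most $R\asymp X^{1/[F:\Q]}$ in absolute value. Choose $\alpha$ uniformly from this box, which has $\asymp X$ elements.

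The points of a prime ideal $v$ are $\gg\N v^{1/[F:\Q]}$ apart, so $\alpha$ is a nonzero multiple of $v$ with probability $O(1/\N v)$. By \eqref{mertens} and \eqref{mass}, outside an event of probability $O(1/n)$ the element $\alpha$ has no relevant prime factor of norm above $z$, and has at most $n^4$ relevant prime factors.

Fix a configuration of at most $n^4$ distinct primes, with marks, and put $\lambda=\lambda_0+\lambda_1$. Its Poisson probability is $w=e^{-\lambda}\prod1/(2\N v)\geq X^{-O(1/n)}$. The condition that $\alpha$ has valuation one and a given square class at $v$ has density $(1-1/\N v)/(2\N v)$. Sieve out the other relevant primes of norm at most $z$ by inclusion--exclusion, truncated at depth $2n^4$. There are $X^{O(1/n)}$ terms, each a congruence condition to a modulus of norm at most $X^{4/n}$. By Bonferroni's inequalities, $\alpha$ gives this configuration with probability at most
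\[\prod\frac1{2\N v}\cdot\Big(e^{-\lambda}+\frac{\lambda^{2n^4+1}}{(2n^4+1)!}\Big)+\frac{X^{O(1/n)}}R\leq3w.\]
Summing over bad configurations completes the proof.
\end{proof}

By \eqref{vanish}, it remains to show that $\pi\ll1/n$. There are $O(1)$ choices of square classes at $S$, so we fix one. By \eqref{mass}, outside an event of probability $O(1/n)$ the process has at most $n^2$ points of norm at most $y$, and the number $t$ of remaining points lies in $[\lambda_1/2,2\lambda_1]$. Condition on the small points, whose primes we may assume distinct, and on $t$. The remaining $t$ points are then independent. Each has a uniform mark, and its prime has the law
\[\mu(v)=\frac1{\lambda_1\N v}\qquad(y<\N v\leq z).\]
Let $H$ be the Selmer group defined by the small points alone, and let $H^*$ be its dual Selmer group. By Lemma \ref{base} they have a common dimension $s\ll n^2$. Since $t\asymp n^3$, we have $t\geq s+4g$.

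\subsection{The Selmer matrix}

Let $\Si$ consist of $S$, the primes of the small points, and all primes of norm at most $\Delta_M$. The sum of $\log\N v$ over its finite places is $O(n^2\log y)$. Put
\[V=\bigoplus_{v\in\Si}H^1(F_v,T),\qquad\cL=\bigoplus_{v\in\Si}\cL_v.\]
Let $W\subseteq H^1(F,T)$ be the space of classes unramified outside $\Si$, and define $V^*$ and $W^*$ similarly for $T^*$. By Minkowski's bound, the primes above $\Si$ generate $\mathrm{Cl}(M)$. As restriction to $G_M$ is injective, localization embeds $W$ in $V$ and $W^*$ in $V^*$. By Poitou--Tate duality, $W^*=W^\perp$.

We have $H=W\cap\cL$. Choose decompositions
\[\cL=H\oplus\cL',\qquad V=W\oplus\cL'\oplus H',\]
and put $\cL^0=\cL'\oplus H'$. Then $H^*=(W+\cL)^\perp$ is the dual of $H'$. Moreover $W\cap\cL^0=0$ and $W^*\cap(\cL^0)^\perp=0$. So for $v\notin\Si$ of type $\phi$ and $u\in T^\phi$, Poitou--Tate duality gives a unique class $\kappa_v(u)$ which is unramified outside $\Si\cup\{v\}$, has residue $u$ at $v$, and localizes into $\cL^0$. Define $\kappa_v^*$ in the same way, using $T^*$ and $(\cL^0)^\perp$.

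For distinct marked primes $v_i\notin\Si$ of types $\phi_i$, define linear maps as follows.
\begin{itemize}
\item $B_i:H\to T_{\phi_i}$ is evaluation at $\Fr_{v_i}$.
\item $C_i:T^{\phi_i}\to H'$ is the $H'$-component of the localization of $\kappa_{v_i}$.
\item For $i\neq j$, $N_{ij}:T^{\phi_j}\to T_{\phi_i}$ sends $u$ to $\kappa_{v_j}(u)(\Fr_{v_i})$.
\item $N_{ii}:T^{\phi_i}\to T_{\phi_i}$ is $\kappa_{v_i}$ followed by projection to $H^1_{ur}(F_{v_i},T)$ along $\cL_{v_i}$.
\end{itemize}
Every class unramified outside $\Si$ and the $v_i$ is uniquely of the form $w+\sum\kappa_{v_i}(u_i)$ with $w\in W$. It localizes into $\cL$ exactly when $w\in H$ and $\sum C_iu_i=0$. Hence the Selmer group obtained by adding $v_1,\dots,v_t$ to the small points is the kernel of the square matrix
\[\Phi=\begin{pmatrix}0&C\\B&N\end{pmatrix}:H\oplus\bigoplus_iT^{\phi_i}\longrightarrow H'\oplus\bigoplus_iT_{\phi_i}.\]
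Fix bases of $H$, $H'$ and all the spaces $T^\phi$, $T_\phi$. Let $Q$ be the product of the minor of $B$ on its first $s$ rows and the minor of $C$ on its first $s$ columns.

\begin{lemma}\label{matrix}
Fix the types, and fix any values of the $B_i$, $C_i$ and $N_{ii}$ with $Q\neq0$. Then $\det\Phi$ is a nonzero polynomial in the entries of the $N_{ij}$ with $i\neq j$.
\end{lemma}

\begin{proof}
Let $e\geq t$ be the size of $N$. Every term of $\det\Phi$ contains exactly $e-s$ entries of $N$. Permute the last $e-s$ indices by the cyclic shift through $2g$ places. The diagonal blocks have size at most $2g$, and $e-s\geq4g$, so the corresponding monomial avoids them. Its coefficient is $Q$.
\end{proof}

Call a list of primes \emph{separated} if, after arranging them by increasing norm, each term of the sequence $\log y,\log\N v_1,\log\N v_2,\dots$ is at least $p^{2n}$ times the preceding one. By \eqref{mertens}, a list of $m$ independent primes of law $\mu$ fails to be separated with probability $O(m^2p^{-n})$.

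\begin{proposition}\label{generic}
There is a constant $c_1>0$ with the following property. Let $m\leq n^{10}$, and fix types $\phi_1,\dots,\phi_m$. Let $f_1,\dots,f_r$, $r\geq1$, be nonzero polynomials over $k$ of degree at most $n^4$, in pairwise disjoint sets of entries of the $B_i$, $C_i$ and $N_{ij}$ with $i\neq j$. Let $v_1,\dots,v_m$ be independent of law $\mu$. The probability that they are separated, have the given types, and make every $f_a$ vanish is at most $2^{-c_1rp^n}$.
\end{proposition}

\begin{proof}
At the cost of a factor $m!$, fix the order of the norms, and relabel so that they increase. We reveal the primes in this order. At step $i$ we learn
\[\xi_i=\big(B_i,\ C_i,\ (N_{ij},N_{ji})_{j<i}\big).\]
Fix $v_1,\dots,v_{i-1}$, write $\phi=\phi_i$, and put
\[\cU=H\oplus\bigoplus_{j<i}\kappa_{v_j}(T^{\phi_j}),\qquad\cU^*=H^*\oplus\bigoplus_{j<i}\kappa^*_{v_j}\big((T^*)^{\phi_j}\big).\]
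For $u\in T^\phi$, $h^*\in H^*$ and $u^*\in(T^*)^{\phi_j}$, global reciprocity gives
\[\langle C_iu,h^*\rangle=\langle u,h^*(\Fr_{v_i})\rangle,\qquad\langle N_{ji}u,u^*\rangle=\langle u,\kappa_{v_j}^*(u^*)(\Fr_{v_i})\rangle.\]
In the second formula the places of $\Si$ contribute nothing, since the two classes localize into $\cL^0$ and $(\cL^0)^\perp$. Let $M_\phi$ be the fixed field of $\phi$ in $M$. Evaluation of cocycles is a homomorphism
\[\Psi:G_{M_\phi}\longrightarrow Z:=\Hom_k(\cU,T_\phi)\oplus\Hom_k(\cU^*,T^*_\phi).\]
The formulas above identify the space of values of $\xi_i$ with $Z$, $k$-linearly and independently of $v_i$, in such a way that $\xi_i=\Psi(\Fr_{v_i})$. This element lies in a fixed coset $\Omega$ of $\Psi(G_M)$.

The map $\Psi$ cuts out an elementary abelian $2$-extension of $M_\phi$ of degree at least $|\Omega|$, unramified outside $\Si\cup\{v_1,\dots,v_{i-1}\}$. The conductor of a quadratic character divides $4$ times the product of its ramified primes. So (BT) applies as soon as
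\[\log x\gg p^n\Big(n^2\log y+\sum_{j<i}\log\N v_j\Big),\]
a range which contains every norm allowed by separation. The prime of $M_\phi$ below the chosen place over $v_i$ has norm $\N v_i$ and Frobenius $\Fr_{v_i}$. By partial summation, the primes allowed at step $i$ with a given value of $\xi_i$ have $\mu$-measure
\begin{equation}\label{dom}
\ll\frac{\log\log z}{|\Omega|}\ll\frac{n^3p^n}{|\Omega|}.
\end{equation}

Now take $b$ nonzero polynomials on $Z$ of degree at most $n^4$ in disjoint sets of coordinates. By Lemma \ref{galois}(b), there is a surjective affine map $k^e\to Z$ which takes $(k^+)^e$ bijectively onto $\Omega$. The pulled back polynomials define a variety of codimension at least $b$, whose components have total degree at most $n^{4b}$. Slicing by coordinate hyperplanes shows that an irreducible variety of dimension $a$ and degree $\delta$ has at most $\delta|k^+|^a$ points with coordinates in $k^+$. So the $b$ polynomials vanish on a proportion at most $(n^4/|k^+|)^b$ of $\Omega$. By \eqref{dom}, if $b\geq1$ they all vanish at $\xi_i$ with probability at most $2^{-cbp^n}$, for some constant $c>0$.

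Suppose finally that every $f_a$ vanishes. Let $i(a)$ be the first $i$ such that substituting $\xi_1,\dots,\xi_i$ makes $f_a$ the zero polynomial. There are at most $m^r$ possibilities for the function $i(\cdot)$, so we fix one. For $i(a)=i$, regard $f_a(\xi_1,\dots,\xi_{i-1},\cdot)$ as a polynomial in the variables of the steps after $i$, and choose a nonzero coefficient. This coefficient is a polynomial on $Z$ which must vanish at $\xi_i$. Applying the previous paragraph at each step bounds the total probability by $m!\,m^r2^{-crp^n}$. Since $m\leq n^{10}$, we may take $c_1=c/2$.
\end{proof}

\subsection{Finishing the proof}

Proposition \ref{generic} gives no information on the blocks $N_{ii}$. We get around this by testing many configurations which share few primes.

\begin{proof}[Proof of Theorem \ref{descent}]
Let $\pi'$ be the probability that $t$ independent marked primes are distinct and have $\det\Phi=0$. We must show that $\pi'\ll1/n$.

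Choose a prime number $\ell$ between $n^6$ and $2n^6$, so that $\ell>t$. Take $m=\ell t$ independent marked primes $v_{i,x}$, indexed by $1\leq i\leq t$ and $x\in\F_\ell$. For $(a,b)\in\F_\ell^2$, call $(v_{i,a+bi})_{1\leq i\leq t}$ a \emph{line}. Each line consists of $t$ independent marked primes, so $\pi'$ is the expected proportion of singular lines. Two different lines have at most one index in common. Their matrices therefore involve disjoint sets of off-diagonal blocks.

The whole array is separated outside an event of probability $O(n^{18}p^{-n})$. By Proposition \ref{generic} with $r=1$, summed over types and lines, the probability that it is separated and some line has $Q=0$ is at most $O(1)^m\ell^22^{-c_1p^n}$.

Put $r=c_2n^2m$, with $c_2$ a large integer. Suppose that the array is separated, that $Q\neq0$ on every line, and that at least $r$ lines are singular. Specify the types, a set of $r$ singular lines, and the values of the blocks $B_i$, $C_i$, $N_{ii}$ at all $m$ primes. As $s\ll n^2$ and $|k|\leq2^{p^n}$, the number of specifications is at most
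\[O(1)^m\,\ell^{2r}\,|k|^{4g(s+g)m}\leq\ell^{2r}\,2^{O(n^2mp^n)}.\]
Substitute the specified values into the $r$ determinants. By Lemma \ref{matrix}, we obtain nonzero polynomials of degree $O(n^3)$ in disjoint sets of off-diagonal entries. By Proposition \ref{generic}, they all vanish with probability at most $2^{-c_1rp^n}$. If $c_2$ is large enough, the sum over all specifications is at most $2^{-c_1rp^n/2}$.

Thus, outside an event of probability $O(1/n)$, fewer than $r$ lines are singular. Consequently
\[\pi'\leq\frac r{\ell^2}+O\Big(\frac1n\Big)=\frac{c_2n^2t}{\ell}+O\Big(\frac1n\Big)\ll\frac1n.\]
This bound is uniform in the data on which we conditioned, so $\pi\ll1/n$. Lemma \ref{model} and \eqref{vanish} now give the theorem.
\end{proof}

\end{document}
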